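\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{mrem}{Remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of symmetry and non-existence for the fractional Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li and Li proved that nonnegative solutions of $\fl u=u^p$ in $\R^n$ vanish when $p$ is subcritical and are radially decreasing when $p$ is critical. We give a short self-contained proof, which also yields the explicit form of the critical solutions. We compare $|x|^{(n-\alpha)/2}u(x)$ with its reflections in spheres. With this weight the singular point of the Kelvin transform needs no analysis, and the method of moving spheres reduces to one inequality and one passage to the limit. No extension, integral equation, fundamental solution or barrier is used. The Liouville theorem on a half space follows as a byproduct.
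\end{abstract}

\section{Introduction}

For $0<\alpha<2$, the fractional Laplacian is defined by
\begin{equation}\label{op}
\fl u(x)=C_{n,\alpha}\,PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy ,
\end{equation}
where $C_{n,\alpha}>0$. The principal value exists if $u$ is $C^{1,1}$ near $x$ and belongs to
$$
L_\alpha=\Big\{u:\R^n\to\R \;\Big|\; \int_{\R^n}\frac{|u(x)|}{1+|x|^{n+\alpha}}\,dx<\infty\Big\}.
$$
We study nonnegative solutions of
\begin{equation}\label{e}
\fl u=u^p,\qquad x\in\R^n,
\end{equation}
without any assumption of boundedness, decay or finite energy. Except in the Appendix, we assume throughout that
$$
n>\alpha\qquad\mbox{and}\qquad 1<p\le\frac{n+\alpha}{n-\alpha}.
$$
The first condition is implicit in the second. The Appendix covers $n=1\le\alpha$.

For the Laplacian, the solutions were classified by Gidas and Spruck \cite{GS} and by Caffarelli, Gidas and Spruck \cite{CGS}. The first results on (\ref{e}) replaced it by another problem. In \cite{BCPS} and \cite{JLX} this is the Caffarelli--Silvestre extension. In \cite{CLO} and \cite{Li} it is an integral equation. To reach that equation from (\ref{e}) when $u\in L_\alpha$, one uses the Green function of a ball and a Liouville theorem for $\alpha$-harmonic functions \cite{ZCCY}. The recent theorem of Mei and Wei \cite{MW} on systems, which contains the subcritical case for $n\ge2$, also starts from the integral equation.

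Chen, Li and Li \cite{CLL} showed how to move planes on (\ref{e}) itself, by means of a {\em narrow region principle} and a principle of {\em decay at infinity}. Chen, Li and Zhang \cite{CLZ} shortened the argument by moving spheres. Both proofs use a Kelvin transform, which may be singular at its center. Both must then keep the negative minima of the comparison function away from that point, first to start the motion and again at the limiting position. This takes two lower bounds, for which they return to the integral equation (see the appendices of those papers). Li, Xu, Yang and Zhuo \cite{LXYZ} later obtained the two bounds directly, one from a B\^ocher type theorem and the other from a specially constructed anti-symmetric barrier.

{\em Can one do without the analysis at the singular point?}

We show that one can, and that the rest of the proof then becomes shorter too.

\bigskip
\leftline{\bf The Key Ingredient}
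\smallskip

In Section 2 we prove the following.

\begin{mthm}[Monotonicity or Symmetry]\label{alt}
Let $u\in L_\alpha\cap C^{1,1}_{loc}$ be a nonnegative solution of (\ref{e}), and let $z\in\R^n$. Then the function $|x-z|^{(n-\alpha)/2}u(x)$ is

(A) nondecreasing along every ray issuing from $z$, or

(B) invariant under the inversion in some sphere centered at $z$.
\end{mthm}

The weight does two things. It vanishes at the center, so that negative minima are attained simply because $u\ge0$. It also produces a positive zero order term in the equation, the Hardy constant, which keeps these minima away from the center.

At a negative minimum, the equation bounds a sum of three nonnegative terms; see (\ref{key}). We let the radius tend to the infimum of those radii for which a negative minimum exists. The first term shows that the minimum points do not approach the center. The second shows that they do not approach the sphere. The third then gives (B). There is no separate starting step or continuation step, and we do not need to know beforehand that $u>0$.

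\bigskip
\leftline{\bf Applications}
\smallskip

In Section 3 we deduce the main result of \cite{CLL}, which is Theorem 4 there.

\begin{mthm}\label{main}
Let $u\in L_\alpha\cap C^{1,1}_{loc}$ be a nonnegative solution of (\ref{e}).

(i) If $p=\frac{n+\alpha}{n-\alpha}$, then $u$ is radially symmetric and monotone decreasing about some point $x^0$. More precisely, for some $A\ge0$ and $d>0$,
\begin{equation}\label{bubble}
u(x)=A\,\big(d^2+|x-x^0|^2\big)^{-(n-\alpha)/2}.
\end{equation}

(ii) If $1<p<\frac{n+\alpha}{n-\alpha}$, then $u\equiv0$.
\end{mthm}

The same alternative gives the Liouville theorem on $\R^n_+=\{x_n>0\}$ of \cite{CFY} and \cite[Theorem 5]{CLL}. We state it under the regularity assumptions of \cite{LXYZ}.

\begin{mthm}\label{half}
Let $u\in L_\alpha\cap C^{1,1}_{loc}(\R^n_+)\cap C(\R^n)$ be nonnegative. If $\fl u=u^p$ in $\R^n_+$ and $u=0$ outside $\R^n_+$, then $u\equiv0$.
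\end{mthm}

\begin{mrem}
Theorems \ref{main} and \ref{half} are known, formula (\ref{bubble}) included, and Theorem \ref{alt} is the usual dichotomy of moving spheres \cite{LZ, CLZ}. Our contribution is the way in which Theorem \ref{alt} is proved. No result of the cited papers is used below, but the following ideas come from them.

(i) Our weight is the Emden--Fowler substitution. Planes were moved in the variable $\log|x|$ by Busca and Man\'asevich \cite{BM} for local systems, and by Quaas and Xia \cite{QX} for the extension of fractional ones. Weighting a comparison function so that its minimum is attained is also a device of \cite{CL}.

(ii) Lemma \ref{gs} is the pointwise form of the ground state representation of Frank, Lieb and Seiringer \cite{FLS}; see also \cite{DPGW}.

(iii) Folding the singular integral at a negative minimum is the basic computation of \cite{CLL}. Unweighted versions that retain the last integral in (\ref{key}) appear in \cite{CHL, LXYZ}. Limits of minimum points are used in \cite{CL2} for the fractional $p$-Laplacian.

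(iv) The calculus in Section 3.1 is that of Li and Zhu \cite{LZ}. Monotonicity on the half space is obtained from spheres in \cite{LXYZ}, where it is followed by a blow-up argument.
\end{mrem}

\section{Monotonicity or Symmetry}

We take $z=0$ and write
$$
a=\frac{n-\alpha}{2}>0,\qquad b=\frac{n+\alpha}{2},\qquad \tau=b-ap\ge0,\qquad v(x)=|x|^a u(x).
$$
For $\la>0$, let
$$
x^\la=\frac{\la^2x}{|x|^2},\qquad \Sigma_\la=\{x \mid 0<|x|<\la\},\qquad v_\la(x)=v(x^\la),\qquad w_\la=v_\la-v .
$$

\subsection{The Weighted Equation}

For distinct $x,y\neq0$ making an angle $\theta$, set
$$
K(x,y)=\Big(\frac{|x||y|}{|x-y|^2}\Big)^{b}=\Big(2\cosh\log\frac{|x|}{|y|}-2\cos\theta\Big)^{-b},
\qquad d\mu(y)=C_{n,\alpha}\frac{dy}{|y|^n}.
$$
The inversion $y\mapsto y^\la$ keeps the direction of $y$ and reflects $\log|y|$ about $\log\la$. Hence it preserves $\mu$, we have $K(x^\la,y^\la)=K(x,y)$, and
\begin{equation}\label{K}
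K_\la(x,y):=K(x,y)-K(x,y^\la)>0\qquad\mbox{for } x,y\in\Sigma_\la .
\end{equation}

The substitution $y\mapsto y^\la$ is legitimate in the principal values below. Indeed, it takes a small ball centered at $x^\la$ to a set lying between two balls centered at $x$, of radii $\delta\pm O(\delta^2)$. The shell between these has volume $O(\delta^{n+1})$, and our integrands are $O(\delta^{1-n-\alpha})$ on it. So the error is $O(\delta^{2-\alpha})$, which tends to $0$.

\begin{lem}\label{gs}
There is a constant $\gamma=\gamma(n,\alpha)>0$ such that, if $u\in L_\alpha$ is $C^{1,1}$ near $x\ne0$, then
$$
|x|^b\fl u(x)=\cL v(x):=\gamma\,v(x)+PV\int_{\R^n}\big(v(x)-v(y)\big)K(x,y)\,d\mu(y).
$$
\end{lem}

\begin{proof}
Since $a+b=n$, definition (\ref{op}) reads
$$
|x|^b\fl u(x)=PV\int_{\R^n}|y|^a\big(u(x)-u(y)\big)K(x,y)\,d\mu(y).
$$
Put $\rho=(|y|/|x|)^a$. Then $|y|^a(u(x)-u(y))=(\rho-1)v(x)+v(x)-v(y)$, which gives the formula with
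$$
\gamma=PV\int_{\R^n}(\rho-1)K(x,y)\,d\mu(y).
$$
This principal value exists, being the previous one for the function $|\cdot|^{-a}\in L_\alpha$. By rotation and scaling it does not depend on $x$. The inversion with $\la=|x|$ fixes $x$ and changes $\rho$ into $1/\rho$. Averaging the two expressions for $\gamma$, we get
\[
\gamma=\frac12\int_{\R^n}\Big(\rho+\frac1\rho-2\Big)K(x,y)\,d\mu(y)>0. \qedhere
\]
\end{proof}

By the invariance of $K$ and $\mu$, we have $\cL v_\la(x)=(\cL v)(x^\la)$. Thus (\ref{e}) gives
\begin{equation}\label{weq}
\cL v(x)=|x|^\tau v^p(x),\qquad \cL w_\la(x)=|x^\la|^\tau v_\la^p(x)-|x|^\tau v^p(x),\qquad x\neq 0.
\end{equation}

\subsection{An Inequality at a Negative Minimum}

\begin{lem}\label{min}
Let $u$ be as in Theorem \ref{alt}, and suppose that $w_\la$ is negative somewhere in $\Sigma_\la$. Then $w_\la$ attains its minimum over $\Sigma_\la$ at some point $x$, and
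\begin{multline}\label{key}
\gamma+2\int_{|y|>\la}K(x,y)\,d\mu(y)
+\int_{\Sigma_\la}\frac{w_\la(y)-w_\la(x)}{|w_\la(x)|}\,K_\la(x,y)\,d\mu(y)\\
\le\; p\,|x|^\alpha u^{p-1}(x).
\end{multline}
Both integrands are nonnegative.
\end{lem}

\begin{proof}
The function $w=w_\la$ is continuous away from the origin and vanishes on $|x|=\la$. Moreover $w\ge-v$, and $v$ tends to $0$ at the origin. So the negative minimum is attained at some $x\in\Sigma_\la$.

In the integral defining $\cL w(x)$, carry the part $|y|>\la$ to $\Sigma_\la$ by the inversion. Since $w(y^\la)=-w(y)$, the integrand on $\Sigma_\la$ becomes
\begin{multline*}
\big(w(x)-w(y)\big)K(x,y)+\big(w(x)+w(y)\big)K(x,y^\la)\\
=2w(x)K(x,y^\la)+\big(w(x)-w(y)\big)K_\la(x,y).
\end{multline*}
Therefore the left side of (\ref{key}) equals $\cL w(x)/w(x)$. Its last integrand is nonnegative by (\ref{K}), so no principal value is needed there.

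On the other hand, by (\ref{weq}), the inequality $|x^\la|^\tau\ge|x|^\tau$ and the convexity of $t^p$,
$$
\cL w(x)\ge|x|^\tau\big(v_\la^p(x)-v^p(x)\big)\ge p\,|x|^\tau v^{p-1}(x)\,w(x)=p\,|x|^\alpha u^{p-1}(x)\,w(x).
$$
Dividing by $w(x)<0$ gives (\ref{key}).
\end{proof}

\subsection{Proof of Theorem \ref{alt}}

Let $\Lambda$ be the set of $\la>0$ for which $w_\la$ is negative somewhere in $\Sigma_\la$. Suppose first that $\Lambda$ is empty. For $0<r<s$ and a unit vector $e$, the choice $\la=\sqrt{rs}$ gives $v(re)\le v(se)$. This is (A).

Otherwise, choose $\la_k\in\Lambda$ with $\la_k\to\la_0:=\inf\Lambda\ge0$, and let $x^k$ be the minimum points given by Lemma \ref{min}. Along a subsequence, $x^k\to\bar x$ with $|\bar x|\le\la_0$, and the right side of (\ref{key}) tends to the finite limit $p|\bar x|^\alpha u^{p-1}(\bar x)$. We use the three terms on the left in turn.

\smallskip
{\em The first term.} We have $0<\gamma\le p|\bar x|^\alpha u^{p-1}(\bar x)$. Hence $\bar x\ne0$, and so $\la_0>0$.

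\smallskip
{\em The second term.} By Fatou's lemma, $\int_{|y|>\la_0}K(\bar x,y)\,d\mu(y)<\infty$. This excludes $|\bar x|=\la_0$, because $K(\bar x,y)$ is comparable to $|\bar x-y|^{-n-\alpha}$ near $\bar x$. Hence $\bar x\in\Sigma_{\la_0}$.

\smallskip
{\em The third term.} Letting $\la$ increase to $\la_0$, we see that $w_{\la_0}\ge0$ in $\Sigma_{\la_0}$. The negative numbers $w_{\la_k}(x^k)$ converge to $w_{\la_0}(\bar x)\geq 0$, so their limit is $0$. Multiply (\ref{key}) by $|w_{\la_k}(x^k)|$ and apply Fatou's lemma again:
$$
\int_{\Sigma_{\la_0}}w_{\la_0}(y)\,K_{\la_0}(\bar x,y)\,d\mu(y)\le0 .
$$
By (\ref{K}) and continuity, $w_{\la_0}\equiv0$. This is (B). \qed

\begin{rem}\label{where}
The proof uses that $u\in L_\alpha$ is continuous and nonnegative. The $C^{1,1}$ regularity and the equation enter only at pairs of points $x$, $x^\la$ with $x\in\Sigma_\la$ and $w_\la(x)<0$. For such a pair, $u(x)>0$ and $x^\la$ lies beyond $x$ on the ray from the center.
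\end{rem}

\section{Applications}

\subsection{The Equation in the Whole Space}

We prove Theorem \ref{main}. Assume that $u\not\equiv0$. We must show that $p$ is critical and that (\ref{bubble}) holds.

First, (B) holds for at least one center. If not, take any $x\ne y$ and apply (A) with $z=x-t(y-x)$, $t>0$. This gives
\begin{equation}\label{far}
t^a\,u(x)\le(t+1)^a\,u(y).
\end{equation}
Letting $t\to\infty$, we get $u(x)\le u(y)$. So $u$ is constant, and (\ref{e}) forces $u\equiv0$, a contradiction.

\subsubsection{The Subcritical Case}

Put the origin at a center where (B) holds, so that $w_\la\equiv0$ for some $\la>0$. By (\ref{weq}),
$$
\big(|x^\la|^\tau-|x|^\tau\big)\,v^p(x)=0\qquad\mbox{for all } x\ne0 .
$$
Since $v>0$ on a nonempty open set, $\tau=0$; that is, $p=\frac{n+\alpha}{n-\alpha}$. This proves (ii).

\subsubsection{The Critical Case}

Written in terms of $u$, property (B) at a center $z$ with radius $\la_z$ is
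\begin{equation}\label{B}
u(x)=\Big(\frac{\la_z}{|x-z|}\Big)^{2a}\,u\Big(z+\la_z^2\,\frac{x-z}{|x-z|^2}\Big),\qquad x\ne z .
\end{equation}
As this holds for one center, $u(x)=O(|x|^{-2a})$ at infinity. Then for every $z$ the function $|x-z|^au(x)$ tends to $0$ at infinity, and (A) would give $u\equiv0$. Hence (\ref{B}) holds for every $z$.

Fix $z$ and expand (\ref{B}) as $|x|\to\infty$:
$$
|x|^{2a}u(x)=\la_z^{2a}u(z)+\la_z^{2a}\big(2a\,u(z)\,z+\la_z^2\,\nabla u(z)\big)\cdot\frac{x}{|x|^2}+O(|x|^{-2}).
$$
The left side does not involve $z$, so both coefficients are independent of $z$. The first is a constant $A$, which is positive because $u\not\equiv0$. Thus $u>0$, and $q(z):=\la_z^2=(A/u(z))^{1/a}$ is a $C^1$ function with $\nabla q=-q\nabla u/(au)$. The second coefficient is therefore $aA\,(2z-\nabla q(z))$. Since it is constant, $\nabla q(z)=2(z-x^0)$ for some $x^0\in\R^n$. Hence
$$
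q(z)=d^2+|z-x^0|^2,\qquad d^2=q(x^0)>0,
$$
and $u=Aq^{-a}$ is (\ref{bubble}). Theorem \ref{main} is proved. \qed

\subsection{The Equation in a Half Space}

We prove Theorem \ref{half}. Assume that $u\not\equiv0$, and take a center $z$ with $z_n<0$. A ray from $z$ that enters $\R^n_+$ stays there. So by Remark \ref{where}, (A) or (B) holds at $z$.

Suppose that (B) holds. Since $u$ vanishes near $z$, (\ref{B}) shows that $u(x)=0$ for large $|x|$. At such a point $x\in\R^n_+$, definition (\ref{op}) gives $\fl u(x)<0=u^p(x)$, which is impossible. Hence (A) holds whenever $z_n<0$.

If $x_n<y_n$, then $z=x-t(y-x)$ has $z_n<0$ for large $t$, and (\ref{far}) gives $u(x)\le u(y)$. Fix $x$ with $u(x)=c>0$. Then $u\ge c$ on the half space $\{y_n>x_n\}$, which contains closed balls of every radius $R$. On these balls Lemma \ref{test} below gives $c^p\le CR^{-\alpha p/(p-1)}$, which is false for large $R$. \qed

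\section{Appendix}

The following standard test function estimate (cf.\ \cite{MP}) holds for all $n\ge1$, $0<\alpha<2$ and $p>1$. It was not used in the proofs of Theorems \ref{alt} and \ref{main}.

\begin{lem}\label{test}
Let $u\in L_\alpha$ be nonnegative. If $u$ is $C^{1,1}$ and $\fl u=u^p$ in a neighborhood of $\overline{B_R(\xi)}$, then
$$
\int_{B_{R/2}(\xi)}u^p\,dx\le C(n,\alpha,p)\,R^{\,n-\frac{\alpha p}{p-1}} .
$$
\end{lem}

\begin{proof}
Fix $0\le\phi\in C_c^\infty(B_1(0))$ with $\phi=1$ on $B_{1/2}(0)$. The continuous function $\fl\phi$ is negative wherever $\phi=0$. So the set where it is nonnegative is a compact subset of $\{\phi>0\}$, and $\fl\phi\le C\phi$ in $\R^n$. With $\phi_R(x)=\phi((x-\xi)/R)$, H\"older's inequality gives
$$
\int u^p\phi_R=\int u\,\fl\phi_R\le \frac{C}{R^{\alpha}}\int u\,\phi_R
\le CR^{\frac{n(p-1)}{p}-\alpha}\Big(\int u^p\phi_R\Big)^{1/p}.
$$
The first equality holds by Fubini's theorem when the kernel is cut off to $|x-y|>\epsilon$, and passes to the limit by dominated convergence. The estimate follows.
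\end{proof}

If $n=1\le\alpha$, the exponent of $R$ is negative for every $p>1$. Letting $R\to\infty$, we see that in this case too the only nonnegative solution of (\ref{e}) is $u\equiv0$.

\begin{thebibliography}{DPGW}

\bibitem[BCPS]{BCPS} C. Br\"andle, E. Colorado, A. de Pablo and U. S\'anchez, A concave-convex elliptic problem involving the fractional Laplacian, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 39--71.

\bibitem[BM]{BM} J. Busca and R. Man\'asevich, A Liouville-type theorem for Lane--Emden systems, Indiana Univ. Math. J. 51 (2002), 37--51.

\bibitem[CFY]{CFY} W. Chen, Y. Fang and R. Yang, Liouville theorems involving the fractional Laplacian on a half space, Adv. Math. 274 (2015), 167--198.

\bibitem[CGS]{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

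\bibitem[CHL]{CHL} T. Cheng, G. Huang and C. Li, The maximum principles for fractional Laplacian equations and their applications, Commun. Contemp. Math. 19 (2017), 1750018.

\bibitem[CL]{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\bibitem[CL2]{CL2} W. Chen and C. Li, Maximum principles for the fractional $p$-Laplacian and symmetry of solutions, Adv. Math. 335 (2018), 735--758.

\bibitem[CLL]{CLL} W. Chen, C. Li and Y. Li, A direct method of moving planes for the fractional Laplacian, Adv. Math. 308 (2017), 404--437; arXiv:1411.1697.

\bibitem[CLO]{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem[CLZ]{CLZ} W. Chen, Y. Li and R. Zhang, A direct method of moving spheres on fractional order equations, J. Funct. Anal. 272 (2017), 4131--4157; arXiv:1509.03785.

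\bibitem[DPGW]{DPGW} A. DelaTorre, M. del Pino, M. d. M. Gonz\'alez and J. Wei, Delaunay-type singular solutions for the fractional Yamabe problem, Math. Ann. 369 (2017), 597--626.

\bibitem[FLS]{FLS} R. Frank, E. Lieb and R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem[GS]{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem[JLX]{JLX} T. Jin, Y. Y. Li and J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem[Li]{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem[LXYZ]{LXYZ} C. Li, M. Xu, H. Yang and R. Zhuo, The direct moving sphere for fractional Laplace equation, arXiv:2410.23655.

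\bibitem[LZ]{LZ} Y. Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995), 383--417.

\bibitem[MP]{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001), 1--362.

\bibitem[MW]{MW} L. Mei and J. Wei, A proof of the fractional Lane--Emden conjecture, arXiv:2610.10188.

\bibitem[QX]{QX} A. Quaas and A. Xia, A Liouville type theorem for Lane--Emden systems involving the fractional Laplacian, Nonlinearity 29 (2016), 2279--2297; arXiv:1511.02346.

\bibitem[ZCCY]{ZCCY} R. Zhuo, W. Chen, X. Cui and Z. Yuan, Symmetry and non-existence of solutions for a nonlinear system involving the fractional Laplacian, Discrete Contin. Dyn. Syst. 36 (2016), 1125--1141.

\end{thebibliography}

\end{document}
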